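\documentclass[pra,twocolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Resummed vortex unbinding and the Kosterlitz-Thouless crossover\\
in driven-dissipative condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive renormalization group equations for vortex unbinding in the
two-dimensional compact Kardar-Parisi-Zhang (KPZ) equation at weak
non-linearity $\lambda$. They hold to all orders in $\lambda\ln L$ and contain
two effects missing from the existing flow equations: the drag and noise that
the phase field exerts on a vortex, and the feedback of bound pairs on the KPZ
coefficients. Both change the leading-order result. Below the
Kosterlitz-Thouless (KT) temperature, the Coulomb exponent $K$ for pairs of size
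$R$ is replaced by $2K\sin u/(u+\sin u)$, where $u=(\lambda/D)\ln(R/a)$. This
gives the finite-size phase boundary and the nucleation barrier explicitly. At
the KT temperature, bound pairs make $\lambda$ grow as $\ln L$. The unbinding
length then obeys $\ln\xi\propto\lambda^{-2/5}$, and the transition is rounded
over a window $\propto\lambda^{4/5}$. The earlier equations imply the exponents
$2/3$ and $4/3$. For a fully anisotropic non-linearity, the predicted
enhancement of vortex binding cancels at finite vortex mobility.
\end{abstract}

\maketitle

\section{Introduction}

Exciton-polariton condensates~\cite{Kasprzak} are sustained by a balance of
pumping and loss, and their long-distance properties differ from those of an
equilibrium superfluid. In two dimensions, the crossover between their scaling
regimes and the role of vortex pairs in it are under active
study~\cite{Fontaine}. The condensate phase obeys the KPZ
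equation~\cite{KPZ,Altman},
\begin{equation}\label{kpz}
\partial_t\theta=D\nabla^2\theta+\frac{\lambda}{2}(\nabla\theta)^2+\eta ,
\end{equation}
with $\langle\eta(\mathbf r,t)\eta(0,0)\rangle=2\Delta\,\delta(\mathbf
r)\delta(t)$. Since $\theta$ is an angle, it admits vortices. For $\lambda=0$
they form a Coulomb gas with coupling $K=2\pi D/\Delta$, and they unbind when
the renormalized $K$ equals $4$~\cite{KT}. For $\lambda\ne0$ they become
spirals~\cite{Hagan}, whose interaction is screened beyond
$L_v=ae^{\pi D/\lambda}$, with $a$ the core size~\cite{AKW,ASV}.

Wachtel, Sieberer, Diehl and Altman~\cite{Wachtel} turned this observation into
a renormalization group (RG) theory. They computed the force between static
vortices to second order in $\lambda$, inserted it in the KT flow, and found
unbinding at every noise strength. Sieberer and Altman~\cite{SA} extended the
calculation to anisotropic systems, and Ref.~\cite{Zamora} combined their
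potential with an estimate of the drag to describe coarsening. This
second-order theory is the one presented in a recent review~\cite{Review}.

Two related results are known for the complex Ginzburg-Landau equation.
Aguareles, Chapman and Witelski~\cite{ACW} obtained the noiseless motion of
spirals to all orders in $\lambda\ln R$. Aranson, Chat\'e and Tang~\cite{ACT}
studied the diffusion of a single spiral and the activated creation of pairs.
Neither work determines the distribution of pair sizes or the fate of the KT
critical point.

In this paper we derive both from one set of flow equations. The first new
ingredient is that the mobility and the diffusion constant of a vortex flow
separately. The static limit used in Refs.~\cite{Wachtel,SA} turns out to
require a bare mobility $\mu\ll\lambda$, so it fails in any given system at
sufficiently weak drive. Below the KT temperature we find the finite-size phase
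boundary
\begin{equation}\label{main1}
\frac{K_R}{u}\int_0^u\frac{2\sin v\,dv}{v+\sin v}=4,\qquad
u=\frac{\lambda_R}{D_R}\ln\frac{\xi}{a}<\pi .
\end{equation}
The subscript $R$ denotes values on the KT fixed line, and $0$ will denote bare
values. As in Ref.~\cite{Wachtel}, the unbinding length $\xi$ is the scale at
which the vortex fugacity grows to order one.

The second ingredient is that every vortex is a source of phase, with a sign
independent of its charge. Bound pairs therefore renormalize $\lambda$ and
$\Delta$. A loosely analogous effect is the generation of $\lambda$ by the
pinning potential in the driven sine-Gordon model~\cite{RS}. Near the KT point
this feedback gives
\begin{equation}\label{main2}
\ln(\xi/a)=A^{-2/5}F\big(c\,A^{-4/5}\big),
\end{equation}
where $A\propto\lambda_0$, $c\propto T_{\rm KT}-T$, and $F$ is universal.

These results are asymptotic as $\lambda_0\to0$. They come from a perturbative
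RG at lowest order in the pair density, as in Refs.~\cite{KT,Wachtel}, and are
not theorems about the stochastic equation. Throughout we take $\lambda>0$,
assume detailed balance at $\lambda=0$, and write $\alpha=\lambda/(2D)$. A prime
denotes a derivative with respect to the logarithmic scale $\ell=\ln(r/a)$.

\section{Renormalized non-linearity at weak drive}\label{exact}

We begin with an identity that needs no expansion in the vortex density. It
fixes the parameters in Eqs.~\eqref{main1} and \eqref{main2} and will provide an
independent test of the flow equations.

The lattice form of Eq.~\eqref{kpz} is~\cite{Lattice}
\begin{equation}\label{lattice}
\dot\theta_{j}=\sum_{k\sim j}\Big[D_0\sin\theta_{kj}
+\frac{\lambda_0}{2}(1-\cos\theta_{kj})\Big]+\eta_j .
\end{equation}
We work on an $L\times L$ torus with a twist $\mathbf g$, so that
$\theta_{kj}=\theta_k-\theta_j+\mathbf g\cdot(\mathbf r_k-\mathbf r_j)$. The
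sines cancel in the sum over sites, leaving
\begin{equation}\label{sum}
\sum_j\dot\theta_j=\lambda_0\mathcal E+\sum_j\eta_j,\quad
\mathcal E=\sum_{\langle jk\rangle}(1-\cos\theta_{kj}).
\end{equation}
The mean frequency is thus $\omega(g)=\lambda_0\langle\mathcal E\rangle/L^2$.
Its curvature at $g=0$ measures the effective non-linearity, as the tilt
dependence of the velocity does for a growing surface~\cite{KS}.

At fixed $L$ the phase differences perform a non-degenerate diffusion on a
compact space, so $\omega$ is analytic in $\lambda_0$. It is odd in $\lambda_0$
by the symmetry $\theta(\mathbf r)\to-\theta(-\mathbf r)$. At $\lambda_0=0$ the
stationary weight is $e^{-J\mathcal E}$ with $J=D_0/\Delta_0$. Then
$\langle\mathcal E\rangle/L^2=\partial_J\mathcal F$, where $\mathcal F(J,g)$ is
the reduced free energy per site of the $XY$ model. Hence
\begin{equation}\label{identity}
\partial_g^2\omega\big|_{g=0}=\lambda_0\,\partial_J\Upsilon+O(\lambda_0^3),
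\end{equation}
with $\Upsilon=\partial_g^2\mathcal F|_{g=0}$ the helicity modulus.

The same formula applies to the coarse-grained theory, in which $J$ is replaced
by $K(\ell)/2\pi$. The chain rule then gives, to first order in $\lambda_0$,
\begin{equation}\label{alphaR}
\lambda(\ell)=\frac{\lambda_0}{2\pi}\frac{\partial K(\ell)}{\partial J},\qquad
\alpha(\ell)=\alpha_0\frac{\partial\ln K(\ell)}{\partial\ln J}.
\end{equation}
In the second relation we used $\Delta=\Delta_0+O(\lambda_0^2)$. This also
follows from Eq.~\eqref{sum}: the uniform noise $\sum_j\eta_j$ is independent of
the phase differences, so the two terms add in variance.

On the ordered side of the KT point,
\begin{equation}\label{cdef}
K_R=4+\sqrt c,\qquad c\simeq c_1(J-J_c)/J_c ,
\end{equation}
with a non-universal $c_1>0$~\cite{KT}. Therefore
$\lambda_R\propto(J-J_c)^{-1/2}$, and a theory of the transition cannot treat
$\lambda$ as a constant.

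\section{Coarse-grained vortex dynamics}\label{dynamics}

We write planar vectors as complex numbers, so that $\hat{\mathbf z}\times$ is
multiplication by $i$. The dual electric field of Ref.~\cite{Wachtel} is
$E=-i\nabla\theta$. The terms omitted in this section are estimated in
Appendix~\ref{omitted}.

\subsection{The vortex as a source of phase}

Let $z=re^{i\varphi}$ be measured from a vortex of charge $n=\pm1$. Inserting
$\theta_v=n\varphi-\int^\ell s\,d\ell$ in the static, noiseless
Eq.~\eqref{kpz} gives $s'=\alpha(1+s^2)$. Thus
\begin{equation}\label{static}
E=\frac{n+is}{\bar z},\qquad s=\tan\sigma,\qquad\sigma'=\alpha ,
\end{equation}
with $\sigma(0)=O(\alpha_0)$. This is the known inner solution for a
spiral~\cite{Hagan,ASV}, and its pole at $\sigma=\pi/2$ defines $L_v$. Seen from
outside the radius $ae^\ell$, a vortex of either sign adds a point source of
strength $2\pi Ds$ to the right-hand side of Eq.~\eqref{kpz}.

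\subsection{Flow of the mobility and the vortex noise}

Suppose the phase field within a distance $ae^\ell$ of a vortex with $n=1$ has
been eliminated. Its velocity then obeys
\begin{equation}\label{langevin}
V=mf+\nu,\quad\langle\nu_j(t)\nu_k(0)\rangle=2B\delta_{jk}\delta(t),
\end{equation}
where $f$ is the field incident from outside. Isotropy allows $m$ to be
complex. By reflection symmetry, an antivortex has mobility $\bar m$ and feels
minus the incident field. The Langevin equation of Refs.~\cite{AHNS,Wachtel} is
the initial condition $m=\mu$, $B=\mu T$, where $T=1/K$ in equilibrium.

To eliminate the next shell, we put $\theta=\theta_v+\vartheta$ in the frame of
the vortex and linearize. At low frequency,
\begin{equation}\label{linear}
-\mathbf V\cdot\nabla\theta_v=D\nabla^2\vartheta
+\lambda\nabla\theta_v\cdot\nabla\vartheta+\eta .
\end{equation}
Only the first angular harmonic couples to $V$ and $f$. We write it as
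$\vartheta=\mathbf w(\ell)\cdot\mathbf r$ and
$\eta=\boldsymbol\zeta\cdot\hat{\mathbf r}/r$. The projected noise
$\boldsymbol\zeta=(r/\pi)\int d\varphi\,\hat{\mathbf r}\,\eta$ has covariance
\begin{equation}\label{zeta}
\langle\zeta_j(\ell_1,t)\zeta_k(\ell_2,0)\rangle
=\frac{2\Delta}{\pi}\delta_{jk}\delta(\ell_1-\ell_2)\delta(t).
\end{equation}
Equation~\eqref{linear} becomes
\begin{equation}\label{weq}
w''+2(1-\alpha s)w'-2\alpha(s+i)w=\frac{(s+i)V-\zeta}{D}.
\end{equation}

For constant $\alpha$ the homogeneous solutions are $e^{i\sigma}/\cos\sigma$ and
$r^{-2}e^{-i\sigma}/\cos\sigma$. The first is a field applied from outside, and
the second is a dipole field produced inside. The combination
\begin{equation}
f=-i\Big[w+\tfrac12w'+\tfrac12\alpha(i-s)w\Big]
\end{equation}
vanishes on the second solution and equals $-iw(1+i\alpha)$ on the first, so it
measures the incident field. Using $s'=\alpha(1+s^2)$, one checks that
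Eq.~\eqref{weq} is exactly
\begin{equation}\label{feq}
f'=\alpha(s+i)f+\frac{(1-is)V+i\zeta}{2D}.
\end{equation}

We now substitute $f(\ell)=f(\ell+d\ell)-f'd\ell$ in Eq.~\eqref{langevin} and
solve for $V$. The old noise is multiplied by $1-(1-is)m\,d\ell/2D$, and the
independent noise $-(im/2D)\int\zeta\,d\ell$ is added to it. Hence
\begin{align}
m'&=-\alpha(s+i)m-\frac{(1-is)m^2}{2D},\label{mflow}\\
B'&=-\frac{B}{D}\re[(1-is)m]+\frac{\Delta|m|^2}{4\pi D^2}.
\end{align}
For $\lambda=0$ these equations preserve the Einstein relation $m=KB$ and give
the familiar logarithmic drag~\cite{Yurke}. For any $s$, Eq.~\eqref{mflow} has
the fixed point $m=-i\lambda$, which is the motion
$\mathbf V=-\lambda\nabla\theta$ compatible with Galilean invariance.

The substitution
\begin{equation}\label{ZN}
m=\frac{2D}{(1-is)Z},\qquad B=\frac{\Delta N}{\pi|Z|^2}
\end{equation}
makes the flow linear:
\begin{equation}\label{Zflow}
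Z'=1+2i\alpha Z,\qquad(\Delta N)'=\Delta\cos^2\sigma .
\end{equation}
The Einstein relation now reads $N=Z$. Since $|Z|$ grows as $\ell$ until it is
of order $1/\alpha$, vortices are slow at large scales whatever their bare
mobility.

\subsection{Distribution of pair sizes}

Consider a vortex and an antivortex with separation $R$, and eliminate the
shells around each up to $ae^\ell\sim|R|$. No large logarithm of $|R|/a$
remains, so at leading order the two fields \eqref{static} superpose. The vortex
feels $f=-(1-is)/\bar R$ and drifts with velocity $-2D/(Z\bar R)$. The
antivortex drifts with velocity $2D/(\bar Z\bar R)$.

The transverse velocities are equal. The relative coordinate therefore has the
purely radial drift $-4D\re(1/Z)/|R|$, and its diffusion constant is $2B$. Its
generator is
\begin{equation}\label{kappa}
\mathcal L=2B\Big(\nabla^2-\frac{\kappa}{R}\partial_R\Big),\qquad
\kappa=K\,\frac{\re Z}{N},
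\end{equation}
where $R$ now stands for $|R|$. Pairs are created and annihilated at the core
scale, so there is no net radial flux in the steady state. The density
$P(R)\,d^2R$ of pairs thus obeys $(\ln P)'=-\kappa$. With the fugacity
$y^2=R^4P$ and the abbreviation $Y=2\pi^2K^2y^2$, we obtain at leading order
\begin{equation}\label{Yflow}
Y'=(4-\kappa)Y .
\end{equation}

\subsection{Feedback of bound pairs on the phase field}

Pairs with sizes in one shell have density $d\rho=Y d\ell/(\pi K^2R^2)$. We
need their effect only for $\sigma\ll1$, because at larger $\sigma$ the fugacity
is exponentially small until just before unbinding. We may then set $\kappa=K$
and $B=\Delta/(\pi\re Z)$. Each pair is a source of strength $4\pi D\sigma$, and
a uniform field multiplies its weight by $e^{K\mathbf E\cdot\mathbf R}$.

At first order in $E$ the pairs polarize. This gives the usual
screening~\cite{KT}, $D'=-DY/K$.

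At second order in $E$ the angular average of the weight is $1+K^2E^2R^2/4$, so
the field raises the density of pairs by $YE^2d\ell/4\pi$. Their sources add
$DY\sigma(\nabla\theta)^2d\ell$ to $\partial_t\theta$. Hence
$\lambda'=2DY\sigma$.

Finally, the pairs appear and disappear at random, so their sources add to the
noise. Equation~\eqref{kappa} gives $\mathcal LR^2=-4B(K-2)$, and a pair of size
$R$ has mean remaining lifetime $\tau=R^2/[4B(K-2)]$. Its source varies only
logarithmically during this time. For independent pairs, the covariance of the
source density, integrated over space and positive times, is therefore
$d\Delta=(4\pi D\sigma)^2\tau\,d\rho$. There is no cross term with $\eta$,
whose uniform part does not act on vortices.

Collecting the three contributions,
\begin{equation}\label{bulk}
\frac{D'}{D}=-\frac YK,\quad\alpha'=Y\sigma,\quad
\frac{\Delta'}{\Delta}=\frac{Y\sigma^2\re Z}{K-2}.
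\end{equation}
Equations \eqref{Zflow}--\eqref{bulk}, together with $\sigma'=\alpha$, are our
flow equations.

\section{Vortex unbinding at small $\lambda$}

\subsection{Below the KT temperature}\label{below}

Fix $K_R>4$ and let $\lambda_0\to0$. The fugacity decays while $\sigma$ is still
small, and the bulk couplings settle at $D_R$, $K_R$ and the value $\alpha_R$
given by Eq.~\eqref{alphaR}. With $u=2\sigma=2\alpha_R\ell$,
Eq.~\eqref{Zflow} integrates to
\begin{equation}
Z=Z_0e^{iu}+\frac{e^{iu}-1}{2i\alpha_R},\quad N=N_0+\frac{u+\sin u}{4\alpha_R}.
\end{equation}
Here $Z_0=2D_R/\mu$ and $N_0=K_RTZ_0$, with $\mu$ and $T$ taken after the
initial transient. Hence
\begin{equation}\label{general}
\kappa=K_R\,\frac{p\cos u+\sin u}{pK_RT+\frac12(u+\sin u)},\qquad
p=\frac{2\lambda_R}{\mu}.
\end{equation}

The static limit is $p\to\infty$, where $\kappa=T^{-1}\cos u$. Its expansion
$T^{-1}(1-2\alpha^2\ell^2)$ reproduces the second-order potential of
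Ref.~\cite{SA}, as given in Eq.~(2) of Ref.~\cite{Zamora}. The coefficient
printed in Ref.~\cite{Wachtel} is half as large.

At fixed mobility, however, weak drive means $p\to0$. The mobility becomes
$m=\lambda_R\cot\sigma$, and the drift turns from radial to transverse as
$R\to L_v$, as found without noise in Ref.~\cite{ACW}. The bare mobility and
vortex temperature drop out, leaving
\begin{equation}\label{universal}
\kappa(u)=K_R\,\frac{2\sin u}{u+\sin u},\qquad0<u<\pi .
\end{equation}
The first correction to the Coulomb exponent is $-K_Ru^2/12$, one sixth of the
static value. Moreover $\kappa$ stays positive up to $L_v$, so the repulsion
found in the static theory is absent.

Integrating Eq.~\eqref{Yflow} gives
\begin{equation}\label{Phi}
\ln Y\simeq\ell\,[4-K_R\Phi(u)],\quad
\Phi(u)=\frac1u\int_0^u\!\frac{2\sin v\,dv}{v+\sin v}.
\end{equation}
Setting the bracket to zero yields Eq.~\eqref{main1}. Powers of $\alpha$
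multiplying $Y$, and the precise value of $Y$ used to define $\xi$, shift
$\ln\xi$ only by $O(\ln\alpha)$.

The function $\Phi$ decreases from $\Phi(0)=1$ to $\Phi(\pi)\approx0.68$.
Equation~\eqref{main1} therefore has a unique solution for
\begin{equation}
4<K_R<K_1=4/\Phi(\pi)\approx5.9 .
\end{equation}
The stiffness keeps its value $D_R$ until this scale is reached. In a system of
size $L$ it is lost at $K_R=4/\Phi(u)$, with $u=(\lambda_R/D_R)\ln(L/a)$. This
function replaces the universal jump $K_R=4$. For small $u$ we have
$\Phi\simeq1-u^2/36$, so
\begin{equation}\label{nearKT}
\ln(\xi/a)\simeq\frac{3D_R}{\lambda_R}\sqrt{K_R-4}.
\end{equation}
The case $K_R>K_1$ is discussed in Sec.~\ref{observability}.

\subsection{At the KT temperature}\label{critical}

Near the KT point $Y$ decays only as $\ell^{-2}$, and the feedback \eqref{bulk}
acts on all scales. We define
\begin{gather}
x=2\pi D/\Delta_0-4,\qquad h=\Delta/\Delta_0-1,\nonumber\\
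Q=\im Z,\qquad H=(1+h)N-\re Z .
\end{gather}
Unbinding will occur at $\ell\gg1$, with $x$, $h$ and $\sigma^2$ all of order
$1/\ell$. In this regime $\re Z\simeq\ell$ and $\kappa\simeq4+x-4H/\ell$. The
flow equations reduce to
\begin{equation}\label{scaling}
\begin{aligned}
x'&=-Y,& Y'&=(4H/\ell-x)Y,\\
\sigma''&=Y\sigma,& Q'&=2\ell\sigma',\\
h'&=\tfrac12\ell Y\sigma^2,\quad& H'&=h+2\sigma'Q-\sigma^2 .
\end{aligned}
\end{equation}
They contain no parameters.

As long as $H\ll1$, the first two equations are the KT flow with invariant
$c=x^2-2Y$. Up to an unimportant shift of $\ell$,
\begin{equation}\label{ktsol}
x=\sqrt c\,\coth\frac{\sqrt c\,\ell}{2},\qquad
Y=\frac{c}{2\sinh^2(\sqrt c\,\ell/2)}.
\end{equation}
Differentiating the KT equations with respect to $c$ shows that
$-\partial_c\ln Y$ solves $\sigma''=Y\sigma$. This solution grows as
$\ell^2/12$, while the other one decays as $1/\ell$. Therefore
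\begin{equation}\label{sigmasol}
\sigma=-12A\,\partial_c\ln Y,\qquad\alpha=12A\,\partial_cx ,
\end{equation}
with a constant $A$.

The dependence of $\alpha$ on both $\ell$ and $c$ is exactly that required by
Eq.~\eqref{alphaR}, which was derived without reference to vortices. This
confirms the coefficient in $\alpha'=Y\sigma$. For the lattice model it also
fixes
\begin{equation}
A=\frac{c_1\lambda_0}{96D_0}.
\end{equation}
At $c=0$ we have $\sigma=A\ell^2$ and $\alpha=2A\ell$. For $c>0$ the
non-linearity saturates at $\alpha_R=6A/\sqrt c$.

The full solution of Eq.~\eqref{scaling} is specified by $\ell x\to2$,
$x^2-2Y\to c$, $\sigma/\ell^2\to A$ and $Q,h,H\to0$ as $\ell\to0$.
Appendix~\ref{ode} proves that $Y$ diverges at a finite $\ell$ for every $c$ and
every $A>0$. To leading order this value is $\ln(\xi/a)$. The equations are
invariant under $\ell\to b\ell$ together with
\begin{equation}\label{weights}
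(x,Y,\sigma,Q,h,H)\to
\Big(\frac xb,\frac Y{b^2},\frac\sigma{\sqrt b},\sqrt b\,Q,\frac hb,H\Big).
\end{equation}
This sends $c\to b^{-2}c$ and $A\to b^{-5/2}A$. Choosing $b=A^{2/5}$ gives
Eq.~\eqref{main2}. Shifts of $c$ of order $\lambda_0^2$, generated at short
scales, are negligible compared with the window $|c|\sim A^{4/5}$.

The scaling function satisfies
\begin{equation}\label{F}
1<F(0)<1.8,\quad
F(q)\simeq\begin{cases}2\pi/\sqrt{|q|},&q\to-\infty,\\
q^{3/4}/4,&q\to+\infty.\end{cases}
\end{equation}
The bounds are proved in Appendix~\ref{ode}. The first limit is the pole of
Eq.~\eqref{ktsol} for $c<0$, which is the equilibrium correlation length. The
second follows from Eq.~\eqref{nearKT} with $K_R-4=\sqrt c$ and
$\alpha_R=6A/\sqrt c$. Just below the rounded region, therefore,
$\ln\xi\propto(T_{\rm KT}-T)^{3/4}/\lambda_0$. At $c=0$ the finite-size
stiffness departs from its equilibrium form as
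\begin{equation}\label{stiff}
\frac{2\pi D(\ell)}{\Delta_0}=4+\frac2\ell-\frac{11}{27}A^2\ell^4+\dots
\end{equation}

In the flow of Ref.~\cite{Wachtel} the non-linearity is constant, and the
correction to $\kappa$ is proportional to $\lambda^2\ell^2$. Balancing it
against $x\sim1/\ell$ gives $\ln\xi\propto\lambda^{-2/3}$ and a window
$\propto\lambda^{4/3}$. With the feedback included the correction is
proportional to $A^2\ell^4$, so the critical point is destroyed at a
parametrically shorter length.

\section{Observability of KPZ scaling}\label{observability}

For $K_R>K_1$ the fugacity is still exponentially small at $L_v$. Our expansion
fails within a range of order one in $\ell$ around this scale, and beyond it the
interaction is known to decay exponentially~\cite{AKW,ASV}. The part of the
barrier of order $1/\lambda$ is accumulated below $L_v$:
\begin{equation}\label{barrier}
U=\int\kappa\,d\ell=\pi\Phi(\pi)\frac{K_RD_R}{\lambda_R}
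\approx2.14\,\frac{K_RD_R}{\lambda_R}.
\end{equation}
For the generator \eqref{kappa}, the flux of pairs to an absorbing boundary at
$L_v$ is $[\int d\ell/(4\pi BP)]^{-1}$. The nucleation rate per unit area is
therefore $e^{-U}$ to exponential accuracy.

An initially vortex-free sample of size $L$ survives for the time $L^2/D$ needed
to build up phase correlations if $\ln(L/a)<U/4$. KPZ scaling sets in at
$\ln(L_*/a)=K_R/\alpha_R^2$~\cite{Altman,Wachtel}. The ratio of the two
logarithms is
\begin{equation}
\frac{U/4}{\ln(L_*/a)}=\frac{\pi\Phi(\pi)}{16}\frac{\lambda_R}{D_R}
\approx0.13\,\frac{\lambda_R}{D_R}.
\end{equation}
The vortex-free range thus grows without bound as the noise is reduced, whereas
the phase boundary of Ref.~\cite{Wachtel} saturates near $L_v$. At weak
non-linearity it still falls short of $L_*$, in agreement with the conclusion of
that work.

\section{Fully anisotropic condensates}

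Replace the non-linearity in Eq.~\eqref{kpz} by
$D\beta[(\partial_x\theta)^2-(\partial_y\theta)^2]$. Vortices then have $s=0$.
Reference~\cite{SA} found that their static attraction is enhanced by a factor
$1+\beta^2\ell^2/2$, and derived a new type of critical behavior from this.

We repeat the calculation of Sec.~\ref{dynamics} at small $\beta$ and fixed
$\beta\ell$. In Eq.~\eqref{weq}, the term $2i\alpha w$ becomes $2i\beta\bar w$.
The term $w''$ and the coupling to other harmonics are of higher order in
$\beta$. Hence
\begin{equation}
f'=-in\beta\bar f+\frac{V+i\zeta}{2D}.
\end{equation}
The map $f\mapsto-i\bar f$ is a reflection with eigenvalues $\pm1$ along the two
diagonals. Along either diagonal, the vortex and the antivortex have opposite
signs. In the variables \eqref{ZN}, the flow is
\begin{equation}
Z_\pm'=1\pm\beta Z_\pm,\qquad N_\pm'=1\pm2\beta N_\pm .
\end{equation}
For $\mu\ll\beta D$ this reproduces the static enhancement. For $\beta\to0$ at
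fixed $\mu$ the initial values are negligible, and
\begin{equation}
\frac1{Z_\pm}=\frac\beta2\Big(\coth\frac{\beta\ell}2\mp1\Big),\quad
\frac{N_\pm}{Z_\pm^2}=\frac\beta2\coth\frac{\beta\ell}2 .
\end{equation}
The relative motion is isotropic, with
\begin{equation}
\kappa=\frac{m_++m_-}{B_++B_-}=K .
\end{equation}
Pairs therefore follow the equilibrium Coulomb distribution to all orders in
$\beta\ell$, and the term responsible for the new critical behavior is absent.
This agrees with the known invariance of the Gaussian measure under the
vortex-free anisotropic dynamics~\cite{dSK}, and it is a further check on the
drag and noise terms. We have not computed the subleading corrections, which
would be needed to settle the critical behavior in this case.

\section{Conclusions \& outlook}

We have obtained the leading weak-drive behavior of vortex unbinding in the
compact KPZ equation. Below the KT temperature, pairs are governed by the
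universal exponent \eqref{universal}, which fixes the phase boundary and the
nucleation barrier. At the KT temperature, pairs amplify the non-linearity, and
the crossover takes the form \eqref{main2}. For the lattice model, all
parameters in these formulas are properties of the equilibrium $XY$ model.

The exponent $2/5$ requires large $\ln L$ and will be hard to measure directly.
Its two ingredients are more accessible. The growth of $\lambda$ can be read off
from the frequency of a twisted sample, and $\kappa(u)$ from the histogram of
pair sizes.

Our calculation does not describe the state beyond $\xi$. In particular, for
$K_R>K_1$ the steady density of free spirals also depends on pair creation next
to existing spirals~\cite{ACT}, and it remains an open problem.

\appendix

\section{Terms omitted from the flow equations}\label{omitted}

\subsection{One-vortex terms}

Let $\delta$ be the largest of $\alpha$, $|m|/D$ and $B/D$. At fixed $K$ and
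$\sigma<\pi/2$, it is of order $1/\ell$ in both regimes considered. Three terms
were dropped in Eq.~\eqref{linear}.

The first is $\partial_t\vartheta$. A shell of radius $r$ relaxes in a time
$r^2/D$, while a pair evolves in a time $R^2/B$. All shells with $r<R$ are
therefore quasi-static. Shells with $R<r<R\sqrt{D/B}$ also contribute drag and
noise, but they span only a range $O(|\ln\delta|)$ in $\ell$.

The second is $\mathbf V\cdot\nabla\vartheta$. Its fluctuating part acts as an
extra diffusivity of order $\delta D$. Being a total derivative, it gives no
cumulative contribution to $s$.

The third is $\lambda(\nabla\vartheta)^2/2$. In the bulk it shifts the frequency
and gives the usual KPZ flow $\Delta'/\Delta=\alpha^2/K$~\cite{KPZ}, which is
negligible for $\ell\lesssim1/\alpha$. Near a vortex it multiplies the retained
terms by $1+O(\delta)$, because the vortex couples to fluctuations only through
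$\alpha$, $m$ and $B$.

Together these terms change $\sigma$, $Z$ and $N$ by relative amounts
$O(\delta\ln\delta)$, which vanish in the limit taken in Sec.~\ref{below}.

The pair equation \eqref{Yflow} also omits clusters of three or more vortices.
For small $\sigma$ their weights are perturbatively close to those of the
Coulomb gas, so they are of higher order in $Y$. For $\sigma$ of order one we
assume, as does Ref.~\cite{Wachtel}, that they remain rare while pairs are
rare. If they did not, Eq.~\eqref{main1} would be an upper bound on the range of
the dilute regime. Section~\ref{critical} involves only small $\sigma$.

\subsection{Power counting at the KT point}

We assign weight $k$ to a quantity of order $\ell^{-k}$. By
Eq.~\eqref{weights}, $\sigma$ and $\arg Z$ have weight $1/2$. The quantities
$x$, $h$, $1/|Z|$ and $N/\re Z-1$ have weight $1$, $\alpha$ has weight $3/2$,
and $Y$ has weight $2$. Each derivative adds one unit. Three facts restrict
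the possible corrections.

(i) The map $\theta(z)\to-\theta(\bar z)$ reverses $\alpha$, $\sigma$ and
$\arg Z$, and leaves the other couplings unchanged.

(ii) At $\lambda=0$, detailed balance gives $N=Z$, $\Delta'=0$ and the KT flow
for all $x$, $Y$ and $Z$. Corrections that survive in equilibrium, such as terms
of order $1/Z$ or $YZ$ in $Z'$ and $N'$, therefore cancel in $N/Z$.

(iii) A stationary average over the pairs in a shell depends on ratios such as
$m/B$, and contains no positive power of $Z$. A time-integrated correlation
contains one power, from the lifetime $\tau$.

Terms without $Y$ were estimated above and carry at least one extra unit of
weight, up to logarithms. We now list the terms containing $Y$.

In $\sigma'$ and $(\arg Z)'$, which have weight $3/2$, such terms are odd by (i)
and have weight at least $5/2$. In $(N/\re Z)'$, of weight $2$, they are even
and vanish in equilibrium, so they have weight at least $3$. The same holds for
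non-equilibrium corrections to $D'/D$.

Pairs enter $\alpha'$ and $\Delta'$ through their total source
$4\pi D\sigma$. Its corrections are of order $D\sigma^3$, $D\alpha$ and $\im m$,
all of weight $3/2$. Hence $Y\sigma$ is the only term of weight $5/2$ in
$\alpha'$; the change of $D$ adds $Y\alpha$, of weight $7/2$. Likewise
$Y\sigma^2\re Z$ is the only term of weight $2$ in $\Delta'/\Delta$.

Equation~\eqref{scaling} therefore contains all terms of leading weight.

\section{Solution of the scaling equations}\label{ode}

Set $A=1$ and write $Y=2e^\psi/\ell^2$, $x=2/\ell-\chi$ and $\sigma=\ell^2S$.
Then
\begin{gather}
\psi'=\chi+4H/\ell,\qquad\chi'=2(e^\psi-1)/\ell^2,\nonumber\\
(\ell^4S')'=2\ell^2(e^\psi-1)S .\label{psi}
\end{gather}
The origin is a regular singular point. The coefficients of $\ell^k$ in $\psi$
and $S$ are fixed recursively, with denominators $(k-2)(k+1)$ and $k(k+3)$. The
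free data are $S(0)=1$ and the term $-c\ell^2/12$ in $\psi$. Formal power series
solutions at such a point converge, so this defines the solution near the
origin. For $c=0$,
\begin{equation}
H\simeq\tfrac{11}{12}\ell^5,\quad\psi\simeq\tfrac{22}{27}\ell^5,\quad
\chi\simeq\tfrac{11}{27}\ell^4,
\end{equation}
which gives Eq.~\eqref{stiff}. The solution continues as long as $Y$ is finite.

\subsection{Divergence at a finite scale}

Since $\sigma''=Y\sigma>0$ and $\sigma(0)=0$, convexity gives
$\ell\sigma'\ge\sigma$ and $Q=2\ell\sigma-2\int\sigma\,d\ell\ge\ell\sigma$.
Hence $H'\ge\sigma^2$ and $H>0$. The quantity $C=x^2-2Y$ obeys
\begin{equation}\label{C}
C'=-8HY/\ell<0,\qquad x'=-\tfrac12(x^2-C).
\end{equation}
If $C(\ell_1)<0$, comparison with $x'=-\frac12(x^2+|C(\ell_1)|)$ shows that the
solution diverges before
\begin{equation}\label{blow}
\ell_1+2\pi/\sqrt{|C(\ell_1)|}.
\end{equation}

Suppose the solution existed for all $\ell$. Then $\sigma$ would grow at least
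linearly, so $H/\ell\to\infty$. As $x$ decreases, $Y$ would eventually increase,
and Eq.~\eqref{C} would drive $C$ negative. This contradicts Eq.~\eqref{blow}.
Thus $F$ is finite and positive for every argument.

\subsection{Bounds at the critical point}

We first note that $H$ increases with $\sigma''$. Indeed
$h'=\ell\sigma\sigma''/2$, and
\begin{equation}
2\sigma'Q-\sigma^2=\int_0^\ell\!\!\int_0^\ell
G\,\sigma''(\ell_1)\sigma''(\ell_2)\,d\ell_1d\ell_2 ,
\end{equation}
where $G=2\ell^2-\ell_1^2-\ell_2^2-(\ell-\ell_1)(\ell-\ell_2)\ge0$.

Let $c=0$ and $v=\ell^5$. By Eq.~\eqref{psi}, $\psi$ and $\chi$ stay positive
and $S$ increases. Thus $\sigma''\ge2$, which gives $H\ge11v/12$ and
$\psi\ge11v/15$. Equation~\eqref{C} then yields
\begin{equation}
|C|\ge\frac{44}{3}\int_0^\ell t^2e^{11t^5/15}dt
\ge\frac{4}{\ell^2}\big(e^{11v/15}-1\big).
\end{equation}
At $\ell_1=3/2$ this exceeds $460$, and Eq.~\eqref{blow} gives $F(0)<1.8$.

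For the lower bound, suppose $\psi\le5v/4$ on an interval $(0,\ell]$ with
$\ell\le1$. This is true near the origin. Then $e^\psi-1\le5v/2$, and
Eq.~\eqref{psi} gives $\int\chi\,d\ell\le v/4$ and $S\le1+vS/8$. It follows that
$S\le1+v/7$ and $\sigma''\le2+6v$. Evaluating $H$ for $\sigma=\ell^2+\ell^7/7$,
we obtain
\begin{equation}
H\le\tfrac{11}{12}v+\tfrac{47}{126}v^2+\tfrac5{147}v^3 .
\end{equation}
Hence $\int4H\,d\ell/\ell<0.9v$ and $\psi<1.15v$. The assumed bound is strictly
improved, so it persists up to $\ell=1$. Therefore $F(0)>1$.

\end{document}
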